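\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Counting Offers:\\ A Short Proof of the Characterization of the US Army's Branching Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Greenberg, Pathak, and S\"onmez (2021) showed that five axioms single out COM-BRADSO, the mechanism the US Army adopted to assign cadets to branches. We give a short proof of the full theorem that relies on no outside result. One observation about the branches' choice rule shows that the mechanism satisfies the four axioms on allocations. The same observation yields strategy-proofness, by counting the contracts chosen from the offers common to a truthful and a manipulated run. Uniqueness follows by truncating preferences and inspecting a single contract.
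\end{abstract}

\section{Introduction}

A graduating Army cadet can improve her claim to a position in a branch by agreeing to serve longer. This arrangement, called BRADSO, makes cadet assignment a problem of matching with contracts \citep{HM05,SS13}. \citet{GPS21}, henceforth GPS, expressed the Army's goals as five axioms. Their main result, Theorem 2 of their paper, is that exactly one direct mechanism meets all five: the cumulative offer mechanism with a particular choice rule, which they name COM-BRADSO.\footnote{The published version, \citet{GPS24}, allows more than two lengths of service. We follow the 2021 statement and comment on the extension at the end of the Appendix.}

The GPS proof checks four of the axioms one at a time and obtains uniqueness from two further lemmas. It imports the fifth axiom, strategy-proofness, from Theorem 3 of \citet{KS16}. That theorem is proved through an auxiliary market between agents and slots, and builds in turn on the theory of stable allocations in \citet{HM05}. A reader who wants the whole argument must therefore work through three papers.

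This paper proves the theorem directly from the definitions. The main simplification concerns strategy-proofness. Suppose that a cadet can win a better contract by misreporting. Pause the truthful run at a moment when she has offered that contract and holds nothing, and keep only the offers that are also made in the manipulated run. From this smaller set the branches choose every cadet they were holding, and they choose her as well. But they never fill more positions from fewer offers. This count replaces the appeal to general theory. It needs no notion of stability, no auxiliary market or modified choice rule, and no rural hospitals theorem. A second simplification is to merge the two axioms about priorities into one condition on a single order, which shortens both the verification of the axioms and the uniqueness argument.

Several ingredients come from earlier work. The truncation step in the uniqueness proof is due to \citet{HK17}. GPS use it too, and we keep their two-part plan for uniqueness while giving a shorter argument for the other part. Our merged condition is close to the way \citet{GPS24} describe their enforcement axiom, in terms of feasibly replacing one contract with another. The two properties of the choice rule behind our count are the law of aggregate demand \citep{HM05} and a relative of unilateral substitutability \citep{HKoj10}, conditions that \citet{SS13} brought to cadet assignment. That such properties lead to strategy-proofness is well known.\footnote{The classical result is due to \citet{DF81} and \citet{Roth82}. For matching with contracts, see \citet{HM05}, \citet{HKoj09,HKoj10}, \citet{HKW21}, and \citet{HK26}.} Comparing the sizes of choices from nested sets of offers is also familiar from the lattice arguments of \citet{Fleiner03} and \citet{HM05}. We have not seen the comparison applied to a paused run so as to give strategy-proofness in one step.

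There is also a general route to theorems of this kind. \citet{DIY22} convert characterizations of path-independent, size-monotonic choice rules into characterizations of deferred acceptance. The Army's choice rule is not path independent, so their theorem does not apply as stated. \citet{Huang26} meets the same obstacle in a model of scholarships, and handles it by completing the choice rule and invoking general results on stability and incentives. Our proof works with the choice rule as it is.

Section \ref{sec:model} sets out the model and the axioms, Section \ref{sec:mech} defines the mechanism and states the theorem, and Section \ref{sec:concl} concludes. The complete proof is in Appendix \ref{sec:proofs}.

\section{Model}\label{sec:model}

The model is that of GPS. The sets $I$ of cadets and $B$ of branches are finite. A position is assigned at the \textbf{base cost} $t^0$ or the \textbf{increased cost} $t^+$, and $T=\{t^0,t^+\}$. Branch $b$ has $q_b=q_b^0+q_b^+$ positions, of which at most $q_b^+$ may be assigned at the increased cost.

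\subsection{Preferences, Priorities, and Contracts}

The preference $\succ_i$ of cadet $i$ is a linear order on $(B\times T)\cup\{\emptyset\}$ such that $(b,t^0)\succ_i(b,t^+)$ for every $b$. Here $\emptyset$ stands for being unmatched. Write $\mathcal Q$ for the set of these orders and $\succeq_i$ for weak preference. A pair $(b,t)$ is \textbf{acceptable} to $i$ if $(b,t)\succ_i\emptyset$.

Branch $b$ has a \textbf{baseline priority order} $\pi_b$, which is a linear order on $I$. It also has a \textbf{BRADSO policy} $\omega_b^+$, which is a linear order on $I\times T$ such that, for all $i,j\in I$ and $t\in T$,
\[
(i,t)\;\omega_b^+\;(j,t)\iff i\;\pi_b\;j,
\qquad\text{and}\qquad
(i,t^+)\;\omega_b^+\;(i,t^0).
\]

A \textbf{contract} is a triple $(i,b,t)\in I\times B\times T$. We call it a \textbf{base} or an \textbf{increased} contract according to its cost, and cadet $i$ ranks it as she ranks $(b,t)$. Contract $(i,b,t)$ is \textbf{above} contract $(j,b,s)$ if $(i,t)\;\omega_b^+\;(j,s)$. For a set $A$ of contracts, $A_b$ is the set of those that involve branch $b$.

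\subsection{Allocations, Mechanisms, and Axioms}

An \textbf{allocation} is a set $X$ of contracts with at most one contract per cadet, such that each $X_b$ has at most $q_b$ contracts, at most $q_b^+$ of them increased. The \textbf{assignment} $X_i$ of cadet $i$ is $(b,t)$ if $(i,b,t)\in X$, and $\emptyset$ if she has no contract in $X$. A \textbf{direct mechanism} $\varphi$ maps each profile ${\succ}\in\mathcal Q^{I}$ to an allocation, and $\varphi_i(\succ)$ is the assignment of $i$.

The first four axioms concern an allocation $X$ at a given profile. Each is required for all cadets $i,j$, branches $b$, and costs $t$. A mechanism satisfies such an axiom if its outcome does at every profile.

\begin{definition}
$X$ is \textbf{individually rational} if $X_i\succeq_i\emptyset$.\footnote{GPS print a strict preference here. The weak one is meant, since cadets can be left unmatched.}
\end{definition}

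\begin{definition}
$X$ is \textbf{non-wasteful} if $X_i=\emptyset$ and $(b,t^0)\succ_i\emptyset$ together imply $|X_b|=q_b$.
\end{definition}

\begin{definition}\label{def:npr}
$X$ has \textbf{no priority reversals} if $X_j=(b,t)\succ_i X_i$ implies $j\;\pi_b\;i$.
\end{definition}

\begin{definition}\label{def:enf}
$X$ \textbf{enforces the BRADSO policy} if
\begin{enumerate}
\item $X_j=(b,t^+)$ and $(b,t^0)\succ_i X_i$ together imply $(j,t^+)\;\omega_b^+\;(i,t^0)$, and
\item $X_j=(b,t^0)$, $(b,t^+)\succ_i X_i$, and $(i,t^+)\;\omega_b^+\;(j,t^0)$ together imply that $X_b$ has $q_b^+$ increased contracts.
\end{enumerate}
\end{definition}

\begin{definition}
A direct mechanism $\varphi$ is \textbf{strategy-proof} if $\varphi_i(\succ)\succeq_i\varphi_i(\succ_i',\succ_{-i})$ for all ${\succ}\in\mathcal Q^I$, $i\in I$, and ${\succ_i'}\in\mathcal Q$.
\end{definition}

\section{The COM-BRADSO Mechanism and its Characterization}\label{sec:mech}

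A set of contracts is \textbf{viable} if it contains $(i,b,t^0)$ whenever it contains $(i,b,t^+)$. Given a viable set $A$, branch $b$ chooses a subset $C_b(A)$ of $A_b$ as follows.

\begin{quote}
\textbf{Choice Rule $C_b$}

\textbf{Step 1.} Among the cadets with a contract in $A_b$, take the $q_b^0$ with the highest baseline priority, or all of them if there are fewer. Choose their base contracts. Call the other cadets with a contract in $A_b$ \textbf{leftover}.

\textbf{Step 2.} If fewer than $q_b^+$ cadets are leftover, choose their base contracts. Otherwise, represent each leftover cadet by her $\omega_b^+$-highest contract in $A_b$, and choose the $q_b^+$ highest of these contracts.
\end{quote}

This is the rule $\mathcal C_b^{BR}$ of GPS. It chooses at most one contract per cadet and at most $q_b^+$ increased contracts, and
\begin{equation}\label{eq:size}
|C_b(A)|=\min\{q_b,\ \text{number of cadets with a contract in }A_b\}.
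\end{equation}
Let $C(A)=\bigcup_{b\in B}C_b(A)$.

\begin{quote}
\textbf{COM-BRADSO Mechanism $\phi$}

Fix an order of the cadets. At any moment, if $A$ is the set of all contracts offered so far, the contracts in $C(A)$ are \textbf{held}. Initially no contract has been offered.

At each step, take the first cadet who has no held contract and who has an acceptable contract that she has not yet offered. She offers the best such contract.

When there is no such cadet, stop. The outcome is the set of held contracts.\footnote{This is the usual stopping rule for the cumulative offer process. The clause in GPS about stopping when nothing is rejected has to be understood this way, as otherwise the process could end with its first offer.}
\end{quote}

Each cadet makes offers in order of preference, so the set of offers is always viable. No contract is offered twice, so the process stops. That the outcome is an allocation is shown in the course of the proof.

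\begin{theorem}[Greenberg, Pathak, and S\"onmez, 2021]\label{thm:main}
For any baseline priority orders $(\pi_b)_{b\in B}$ and BRADSO policies $(\omega_b^+)_{b\in B}$, the mechanism $\phi$ is the one and only direct mechanism that
\begin{enumerate}
\item is individually rational,
\item is non-wasteful,
\item has no priority reversals,
\item enforces the BRADSO policy, and
\item is strategy-proof.
\end{enumerate}
\end{theorem}

Our proof uses two short lemmas. Lemma \ref{lem:order} restates axioms 3 and 4 in terms of the order $\omega_b^+$ alone. Lemma \ref{lem:reject} says that once a cadet is turned away altogether, the contracts she has offered remain beaten at every position, whatever offers arrive later.

\section{Conclusion}\label{sec:concl}

The characterization of COM-BRADSO can be proved without the general theory of stable matching. Strategy-proofness, the part that GPS took from that theory, comes down to two facts: a cadet who is chosen with some contract is still chosen when other offers are removed, and fewer offers never fill more positions. Our counting argument uses nothing else about the branches, so it may be useful for other choice rules with these properties.

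\appendix

\section{Proofs}\label{sec:proofs}

Say that a contract $(i,b,t)$ is \textbf{desired} at an allocation $X$ if $(b,t)\succ_i X_i$.

\begin{lemma}\label{lem:order}
An allocation $X$ has no priority reversals and enforces the BRADSO policy if and only if, for every branch $b$, every contract $x$ of $b$ that is desired at $X$, and every $y\in X_b$,
\[
x\text{ is above }y
\quad\Longrightarrow\quad
x\text{ is increased, }y\text{ is base, and }X_b\text{ has }q_b^+\text{ increased contracts.}
\tag{$*$}
\]
\end{lemma}

\begin{proof}
If $x$ and $y$ have the same cost, $(*)$ says that $y$ is above $x$, which is Definition \ref{def:npr}. If $x$ is base and $y$ is increased, it again says that $y$ is above $x$, which is part 1 of Definition \ref{def:enf}. If $x$ is increased and $y$ is base, it is part 2.
\end{proof}

\begin{lemma}\label{lem:reject}
Let $A\subseteq A'$ be viable, let $x=(i,b,t)\in A$, and suppose that $i$ has no contract in $C(A)$. Then from $A'$ branch $b$ chooses $q_b^0$ contracts in Step 1, all of cadets with higher baseline priority than $i$, and $q_b^+$ contracts in Step 2, all above $x$. In particular, $x\notin C(A')$.
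\end{lemma}

\begin{proof}
Since $b$ does not choose $i$ from $A$, she is leftover, and Step 2 chooses contracts of $q_b^+$ other leftover cadets, all above $x$. A cadet with a contract at $b$ is leftover exactly when at least $q_b^0$ cadets of higher baseline priority have one too. So anyone who is leftover for $A$ is leftover for $A'$. Applied to $i$, this gives the claim about Step 1. Applied to the $q_b^+$ other cadets, whose contracts above $x$ are still available, it gives the claim about Step 2.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}}: We begin with two facts about a run of the process, whose outcome we call $X$.

\begin{itemize}
\item[(a)] \emph{At any moment, the only contract of a cadet that can be held is her latest offer.} Indeed, she had no held contract just before that offer, so by Lemma \ref{lem:reject} her earlier offers are never held again. It follows that $X$ is an allocation.

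\item[(b)] \emph{If a contract $x$ of cadet $i$ is desired at $X$, there is a moment when $x$ has been offered and $i$ has no held contract.} If $i$ ends up matched, then by (a) the moment just before her last offer will do. Otherwise the end of the run will do, because by then she has offered all her acceptable contracts.
\end{itemize}

\noindent\textbf{\textit{Individual rationality}}: Only acceptable contracts are offered.

\medskip
\noindent\textbf{\textit{Non-wastefulness, no priority reversals, and enforcement}}: Let $x=(i,b,t)$ be desired at $X$. Apply Lemma \ref{lem:reject}, with $A$ the set of offers at the moment given by (b) and $A'$ the set of offers at the end. It shows that $|X_b|=q_b$, which proves non-wastefulness.

To verify $(*)$, suppose that $x$ is above some $y\in X_b$. By Lemma \ref{lem:reject}, $y$ is chosen in Step 1. So $y$ is base and its cadet has higher baseline priority than $i$. Since $x$ is nevertheless above $y$, it is increased. The $q_b^+$ contracts chosen in Step 2 are above $x$, hence above $y$, although their cadets have lower baseline priority than the cadet of $y$. So they too are increased, and $(*)$ holds.

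\medskip
\noindent\textbf{\textit{Strategy-proofness}}: Suppose that by misreporting, cadet $i$ obtains a contract $x$ that is desired at the truthful outcome. Let $A$ be the set of offers in the truthful run at the moment given by (b). Thus $x\in A$, and $i$ has no contract in $C(A)$. Let $A'$ be the set of all offers in the manipulated run, so that $x\in C(A')$. The set $D=A\cap A'$ is viable.

We claim that cadet $i$, and every cadet with a contract in $C(A)$, has a contract in $D$ that belongs to $C(A)$ or to $C(A')$. For $i$, take $x$. Next, let $j$ have a contract $y\in C(A)$. Then $j\neq i$, so $j$ goes down the same list in both runs. If $y\in A'$, take $y$. Otherwise $j$ stops short of $y$ in the manipulated run. She therefore ends that run with a contract in $C(A')$ that precedes $y$ on her list. This contract lies in $A$, and hence in $D$, which proves the claim.

By the last sentence of Lemma \ref{lem:reject}, applied to $D\subseteq A$ or to $D\subseteq A'$, each of these cadets has a contract in $C(D)$. By (a), there are $|C(A)|+1$ of them. So $|C(D)|>|C(A)|$. This contradicts \eqref{eq:size}, because $D\subseteq A$.

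\medskip
\noindent\textbf{\textit{Uniqueness}}: Suppose that distinct mechanisms $\varphi$ and $\psi$ satisfy all five axioms. Among the profiles at which they differ, let $\succ$ have the smallest total number of acceptable pairs. Put $X=\varphi(\succ)$ and $Y=\psi(\succ)$.

First, no cadet has different nonempty assignments under $X$ and $Y$. Otherwise, by individual rationality and symmetry, we may assume $X_i\succ_i Y_i\succ_i\emptyset$. Obtain ${\succ_i'}\in\mathcal Q$ from $\succ_i$ by moving $\emptyset$ up to the place just below $X_i$. By minimality, the two mechanisms give $i$ the same assignment $z$ at $(\succ_i',\succ_{-i})$. Since $\varphi$ is strategy-proof, $z\succeq_i' X_i$. Hence $z\succeq_i X_i\succ_i Y_i$, and $i$ can manipulate $\psi$ at $\succ$, a contradiction.

Now take a branch $b$ with $X_b\neq Y_b$, and let $x$ be the $\omega_b^+$-highest contract that lies in exactly one of these two sets. By symmetry, assume $x\in X_b$. By the previous paragraph, its cadet is unmatched under $Y$. As $X$ is individually rational, $x$ and its base version are both desired at $Y$. Non-wastefulness gives $|Y_b|=q_b\geq|X_b|$, so $Y_b\setminus X_b$ is nonempty. Since $x$ is above every contract in this set, condition $(*)$ for $Y$ shows that $x$ is increased, that every contract in $Y_b\setminus X_b$ is base, and that $Y_b$ has $q_b^+$ increased contracts. Thus $X_b$ contains those $q_b^+$ increased contracts and also $x$. This exceeds the cap $q_b^+$, a contradiction. \qed

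\bigskip
\noindent\textbf{Remarks.} The proof holds for any order of the cadets, so uniqueness also recovers the known fact that the outcome of $\phi$ does not depend on this order. Nor does the argument need the increased cost to be unique. Suppose there are several such costs, all less preferred than $t^0$ at a given branch and all counted against the cap $q_b^+$. If ``increased'' means any of them and $(*)$ takes the place of axioms 3 and 4, then Lemma \ref{lem:reject} and the proof of Theorem \ref{thm:main} are unchanged.

\end{document}
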